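# Quantized minimax estimation over ellipsoids: deterministic codes and the second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Lafferty found the leading asymptotics of the minimax risk over a Sobolev ellipsoid when the estimate must be stored in a limited number of bits. Their upper bound averages over a random codebook, and they asked whether one fixed code works on the whole ellipsoid. We show that one does, and that it can adapt to all Sobolev ellipsoids at once. We strengthen their limit theorem to nonasymptotic bounds with logarithmic remainders, valid for general ellipsoids, all noise levels and all budgets. In the critical Sobolev regime we determine the exact second-order term. The same arguments reduce the known square-root remainders in Pinsker's theorem and in the metric entropy of ellipsoids to logarithmic ones.

## 1. Setting and results

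We observe $Y_j=\theta_j+\varepsilon\xi_j$ for $j\ge1$, where $\varepsilon>0$, the $\xi_j$ are independent standard Gaussians, and
$$\theta\in\Theta=\Big\{\theta:\sum_j a_j^2\theta_j^2\le1\Big\},\qquad 0<a_1\le a_2\le\cdots\to\infty .$$
Write $|\cdot|$ for the $\ell_2$ norm. Logarithms are natural and budgets are in nats. The quantized minimax risk is
$$R(B)=\inf_{\hat\theta}\sup_{\theta\in\Theta}E_\theta|\hat\theta(Y)-\theta|^2 ,$$
where $\hat\theta$ ranges over deterministic measurable maps with at most $e^B$ values. Thus $R(\infty)$ is the usual minimax risk.

Put
$$u(s,b)=\frac{s\varepsilon^2}{s+\varepsilon^2}+\frac{s^2e^{-2b}}{s+\varepsilon^2},\qquad 
V(B)=\max_{s\ge0,\ \sum a_j^2s_j\le1}\ \ \min_{b\ge0,\ \sum b_j\le B}\ \sum_ju(s_j,b_j).$$
This is problem $(\mathcal P_1)$ of [1], and $V(\infty)$ is Pinsker's linear minimax risk [2].

At a saddle point (see §2.1),
$$b_j=\tfrac12\log_+\frac{s_j^2}{\eta(s_j+\varepsilon^2)}$$
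for a *water level* $\eta>0$. Call $j$ *active* if $b_j>0$, and let $n$ be the number of active coordinates. For $B=\infty$, put $\eta=0$ and call $j$ active if $s_j>0$.

The *Sobolev ellipsoid* has $a_j=aj^m$ with $a,m>0$. It is the ellipsoid analysed in [1], where $a=\pi^m/c$. For it we write
$$N=(a\varepsilon)^{-2/(2m+1)},\qquad N_B=\min(B,N).$$

### 1.1 Previous results

For Sobolev ellipsoids, Zhu and Lafferty [1, Theorems 3.1 and 4.1] prove $R(B)\ge(1-o(1))V(B)$. They evaluate $V(B)$ to first order in the regimes $B\ll N$, $B\asymp N$ and $B\gg N$.

Their matching upper bound assumes $B\gg\log^3(1/\varepsilon)$ and averages over a random codebook inside the supremum over $\theta$. It therefore does not by itself bound $R(B)$. They leave open the existence of a single "universal" code (Remark 4.4). Their random scheme adapts to $(m,c)$ given bounds $m\ge m_0$ and $c\le c_0$. I know of no later sharpening for positive noise and finite budget.

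The sharpest general results I know for the two limiting problems are due to Allard [3].

- **No quantization.** For Sobolev ellipsoids, [3, Theorem 5] gives $V(\infty)-R(\infty)=O(\varepsilon^2\sqrt{N\log N})$.
- **No noise.** Let $\mathcal N(r)$ be the covering number of $\Theta$ by balls of radius $r$. Put $I(r)=\sum_j\log_+(1/(ra_j))$ and $M(r)=\#\{j:ra_j\le1\}$. Under a regularity condition, [3, Theorem 2] gives
$$\log\mathcal N(r)=I(r)+O\Big(\min\Big\{M(r),\sqrt{M(r)\log M(r)\log(1/r)}\Big\}\Big).$$
Earlier results are in [4, 5].

Liu and Zhang [6] treat a related noiseless problem with privacy constraints, up to constant factors. For coding a *known* memoryless source of length $n$, a redundancy of $\frac12\log n$ is classical [7].

### 1.2 New results

**Theorem 1 (all ellipsoids).** There is an absolute constant $C$ such that the following hold.

(a) For $0<B\le\infty$ and $\tau=\varepsilon^2+2\eta$,
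$$R(B)\ge V(B)-\tau\log\big(1+V(B)/\tau\big)-C\tau .$$

(b) For $0<B<\infty$ and every integer $k\ge n$,
$$R\big(B+C\log(1+k+B)\big)\le(1+1/k)\,V(B).$$

**Theorem 2 (Sobolev ellipsoids, all regimes).**

(a) There is $C=C(m)$ such that, whenever $N_B\ge C$,
$$\Big|\frac{R(B)}{V(B)}-1\Big|\le C\,\frac{\log N_B}{N_B}.$$

(b) There are deterministic estimators with at most $e^B$ values, depending only on $(\varepsilon,B)$, whose maximal risk over each Sobolev ellipsoid is $(1+o(1))R(B)$ whenever $\varepsilon\to0$ and $B\to\infty$.

So the constants of [1] are attained by fixed codes, with no growth condition on $B$ and no prior bounds on the parameters.

For the second-order term, define, for $0<t\le1$ and $\alpha\ge0$,
$$\Psi_0(t,\alpha)=\inf_{0<w\le1}\Big\{\big(\sqrt{1-tw}-\sqrt{t-tw}\big)^2+\alpha\log\frac1w\Big\},\qquad 
\Gamma(\alpha)=2m\alpha+\int_0^1\Psi_0(x^{2m},\alpha)\,dx ,$$
and, for $d>0$,
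$$\mathsf V(d)=\max_{\alpha\ge0}\Big\{(2m+1)\Big(\frac{\Gamma(\alpha)}{2m}\Big)^{2m/(2m+1)}-2\alpha d\Big\}.$$
We show in §6 that the maximizer $\alpha(d)$ is unique and positive.

**Theorem 3 (second-order term).** Fix $m>0$ and $0<d_0\le d_1<\infty$. For Sobolev ellipsoids, as $N\to\infty$ and uniformly in $d=B/N\in[d_0,d_1]$,
$$-C\varepsilon^2\le R(B)-V\big(B-\tfrac12\log N\big)\le C\varepsilon^2\log\log N .$$
Consequently
$$R(B)=\varepsilon^2\Big[N\,\mathsf V(d)-(m-1)\,\alpha(d)\log N+o(\log N)\Big].$$
Without quantization, $V(\infty)-C\varepsilon^2\le R(\infty)\le V(\infty)$.

The first term is the result of [1], with its variational constant reduced to scalar optimizations and one integral. Theorem 3 also shows that the remainders in Theorems 1(b) and 2(a) cannot be improved in order in general.

**Theorem 4 (metric entropy).** For every ellipsoid and every $r>0$,
$$I(r)\le\log\mathcal N(r)\le I(r)+C\log\big(2+M(r/2)+I(r)\big),$$
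with $C$ absolute. (The lower bound is the classical volume bound.)

The risk lower bounds are Bayesian, so they also hold for random codebooks. The codes are not computationally efficient. For finite budgets, the exact second-order term is obtained only when $B\asymp N$.

From here on, $c$ and $C$ denote positive constants that may change from line to line. They are absolute in statements about general ellipsoids. In Sobolev statements they may depend on $m,d_0,d_1$, and $N_B$ is assumed large.

## 2. Preliminaries

### 2.1 The saddle point

With $q=e^{-2b}$ we have $u(s,b)=qs+(1-q)s\varepsilon^2/(s+\varepsilon^2)$. So $u$ is concave in $s$ and convex in $b$. Both constraint sets are convex and compact in the product topology. The objective is continuous, because $0\le u(s,b)\le s$ and $\sum_{j\ge k}s_j\le a_k^{-2}$. By the minimax theorem there is a saddle point $(s,b)$.

Write $V=V(B)$ and
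$$g_j=\frac{s_j}{s_j+\varepsilon^2},\quad v_j=g_js_j,\quad q_j=e^{-2b_j},\quad p_j=1-q_j,\quad t_j=\partial_su(s_j,b_j)=q_j+p_j(1-g_j)^2 .$$
For $B=\infty$ take all $q_j=0$.

For finite $B$, optimality of $b$ gives
$$\sum_j b_j=B,\qquad b_j=\tfrac12\log_+(v_j/\eta).\tag{1}$$
Optimality of $s$ gives $\sum a_j^2s_j=1$ and a number $\lambda>0$ with
$$t_j\le\lambda a_j^2\ \text{ (with equality if } s_j>0),\qquad \lambda=\sum_j t_js_j.\tag{2}$$
Since $t_j\le1$, the sequence $s$ has finite support. By concavity,
$$t_js_j\le u(s_j,b_j)=g_j\varepsilon^2+q_jv_j\le\varepsilon^2+\eta .\tag{3}$$
For active $j$ we have $t_js_j\ge q_jv_j=\eta$. Hence $n\eta\le\lambda\le V$.

By (1), $b_j$ minimizes $b'\mapsto u(s_j,b')+2\eta b'$ over $b'\ge0$. Therefore, for finite $B$ and $B'$,
$$V(B')\ge V(B)-2\eta(B'-B).\tag{4}$$

### 2.2 Gaussian quadratic forms

Let $\zeta$ be a standard Gaussian vector.

**Lemma 5.** Let $W=\sum w_j\zeta_j^2$ with $w_j>0$. For $t>0$,
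$$P(EW-t\le W\le EW)\ge c\min(1,t/|w|).$$

*Proof.* Assume $|w|=1$ and put $X=W-EW$. Then $EX^2=2$ and $EX^4\le60$. Since $EX_+=EX_-=E|X|/2$, Hölder's inequality shows that $P(X>0)$ and $P(X<0)$ are both at least $(EX^2)^2/(4EX^4)\ge1/60$.

Since $X$ is convex in $\zeta$, the function $F(x)=P(X\le x)$ is log-concave by Prékopa's theorem. Chebyshev's inequality gives $F(16)\ge127/128$, so $\log F(16)-\log F(0)\ge c$. Log-concavity then gives $F(-t)\le e^{-ct}F(0)$, and $F(0)\ge1/60$. ∎

**Lemma 6.** Suppose the quadratic part of a quadratic polynomial in $\zeta$ has at least $cn$ eigenvalues of modulus at least $c$. For large $n$, the polynomial has a density bounded by $C/\sqrt n$.

*Proof.* After diagonalization, the modulus of its characteristic function at $t$ is at most $(1+4c^2t^2)^{-cn/4}$. Apply Fourier inversion. ∎

### 2.3 Orders of magnitude for Sobolev ellipsoids

**Lemma 7.** Let $a_j=aj^m$.

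(i) For $B\le\infty$, the active set is $\{1,\dots,n\}$. On it, for some $x_*\in(n,n+1]$,
$$t_j=(j/x_*)^{2m},\qquad p_j\ge1-t_j,\qquad g_j\ge1-\sqrt{t_j}.$$
Also $s_j=0$ for $j>n+1$, and
$$n\asymp N_B,\qquad V\asymp\lambda\asymp a^{-2}N_B^{-2m},\qquad \varepsilon^2+\eta\le CV/N_B .$$

(ii) For $0\le D\le N_B/2$,
$$V\big(\min(B,N^2)-D\big)\le\big(1+C(1+D)/N_B\big)V(B).$$

(iii) If $\varepsilon=1$ and $B\asymp N$, then $\eta\asymp1$ and $V\asymp n$. For $j\le n$ we have $s_j\asymp(n/j)^{2m}$ and $g_j\ge c$.

*Proof.* (i) By (2), $j$ is active exactly when $\lambda a_j^2<1$. Define $x_*$ by $\lambda a^2x_*^{2m}=1$. The first assertions follow from (2) and $\max(q_j,(1-g_j)^2)\le t_j\le1$.

For $n\ge2$ these assertions give
$$B\ge\sum_{j\le n}m\log(x_*/j)\ge cn,\qquad a^{-2}x_*^{-2m}=\lambda\ge\varepsilon^2\sum_{j\le n}t_jg_j\ge cn\varepsilon^2 .$$
Hence $n\le CN_B$.

Conversely, put $k=N_B/(m+1)$. The allocation $b_j'=m\log_+(k/j)$ is feasible and gives
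$$\lambda\le V\le a^{-2}k^{-2m}+k\varepsilon^2\le Ca^{-2}N_B^{-2m}.$$
So $x_*\asymp N_B$. The last bound in (i) follows from $\eta\le V/n$ and $\varepsilon^2=a^{-2}N^{-2m-1}$.

(ii) Taking $B'=B/2$ in (4) gives $\eta\le CV/B$. By (3), $V(\infty)\ge V(B)-(n+1)\eta$. At budget $N^2$ these bounds give $V(N^2)\le(1+C/N)V(\infty)$. Now apply (4) and (i) at the budget $\min(B,N^2)-D$.

(iii) Part (i) gives $V\asymp n$ and $\eta\le C$. For $j\le n/2$ we have $v_j\ge g_j^2\ge c$, so (1) and $B\le Cn$ force $\eta\ge c$. Finally, $\eta\le t_js_j\le1+\eta$. ∎

### 2.4 Removing randomness from the encoder

Suppose an estimator takes values in a fixed finite set and depends on finitely many $Y_j$ and an independent uniform variable $U$. Replace $U$ by the standard normal distribution function evaluated at $Y_l/\varepsilon$, with $l$ large.

This variable is independent of the coordinates used. Its law is within $1/(a_l\varepsilon)$ of uniform in total variation, for all $\theta\in\Theta$. The loss is bounded, so the maximal risk changes arbitrarily little as $l\to\infty$.

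We may therefore use randomized encoders when bounding $R(B)$, provided the codebook is fixed.

## 3. An unbiased quantizer

For $\sigma\in(0,\infty)^n$ put
$$\|x\|_\sigma^2=\sum_j x_j^2/\sigma_j,\qquad b(\sigma)=\tfrac12\sum_j\log(1+\sigma_j).$$
The next lemma replaces the block decompositions of [1, 3, 4]. It is a gain–shape code in the spirit of [8], but it needs only one gain however anisotropic $\sigma$ is.

**Lemma 8.** Let $k\ge1$ and $0<\rho_0\le\rho_1$. There is a finite set $\mathcal C\subset\mathbb R^n$ containing $0$, with
$$\log|\mathcal C|\le b(\sigma)+C\log\big(n+k+b(\sigma)+\log(\rho_1/\rho_0)\big),$$
such that every $x$ with $\|x\|_\sigma^2\le\rho_1$ is the mean of a $\mathcal C$-valued random vector $Z$ satisfying
$$|Z-x|^2\le(1+1/k)\|x\|_\sigma^2+\rho_0 .$$
The law of $Z$ can be chosen measurably in $x$.

We use two standard results.

- The Khatri–Šidák inequality [9]: under a centred Gaussian measure, a symmetric convex set and a symmetric slab are nonnegatively correlated.
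- The net theorem [10]: given a probability measure and a class of sets of VC dimension $v$, some set of at most $C(v/\beta)\log(2v/\beta)$ points meets every member of measure at least $\beta$.

*Proof.* Put $b=b(\sigma)$, $p_j=\sigma_j/(1+\sigma_j)$ and $\kappa=\sum p_j\le n$. Let $Q=\mathsf N(0,\operatorname{diag}(\sigma)/\kappa)$. Substitute $w_j=\sqrt{p_j/\kappa}\,\zeta_j$ and write $W=\sum p_j\zeta_j^2$. By Lemma 5,
$$Q(|w|\le1)=e^{-b}\,E\big[e^{W/2}1_{W\le\kappa}\big]\ge c\,e^{-b+\kappa/2}/\sqrt n .$$

Let $\|x\|_\sigma\le1$. Under $Q$, the linear form $\kappa\sum x_jw_j/\sigma_j$ has variance at most $n$. By Khatri–Šidák, the symmetric set
$$S=\Big\{w:\ |w|\le1,\ \Big|\kappa\sum_j x_jw_j/\sigma_j\Big|\le1\Big\}$$
has $Q(S)\ge ce^{-b+\kappa/2}/n$. For $w\in S$, the density of $Q$ at $x+w$ is at least $e^{-\kappa/2-1}$ times its density at $w$. Hence, for every unit vector $\omega$,
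$$Q\{z:\ |z-x|\le1,\ \langle \omega,z-x\rangle\ge0\}\ge ce^{-b}/n .$$

Intersections of a ball and a halfspace have VC dimension $O(n)$. So some set $\mathcal C_0$ of at most $Cn^2e^b(b+\log 2n)$ points meets all these half-balls. By the separation theorem, every $x$ with $\|x\|_\sigma\le1$ is a convex combination of points of $\mathcal C_0$ within distance $1$ of $x$.

Let $\mathcal C$ consist of $0$ and the sets $\sqrt\rho\,\mathcal C_0$ for $\rho=\rho_0(1+1/k)^i$, $i=0,1,\dots$, up to the first $\rho\ge\rho_1$. Given $x$, use the smallest such $\rho\ge\|x\|_\sigma^2$. For measurability, use barycentric coordinates in the first admissible simplex of a fixed list. ∎

The link with estimation is the following identity. If $p+q=1$, $\sigma=p/q$ and $x=pf$, then
$$(x-\theta)^2+x^2/\sigma=q\theta^2+p(f-\theta)^2 .\tag{5}$$
Coordinates with $p=0$ are set to zero and left out of $\|\cdot\|_\sigma$.

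**Proof of Theorem 1(b).** On the active coordinates put $\sigma_j=p_j/q_j$, so that $b(\sigma)=B$. Let $L=\operatorname{diag}(p_jg_j)$. By (5) and (2), every $\theta\in\Theta$ satisfies
$$E\big[|LY-\theta|^2+\|LY\|_\sigma^2\big]=\sum_j\big(t_j\theta_j^2+p_jg_j^2\varepsilon^2\big)=V+\sum_jt_j(\theta_j^2-s_j)\le V.\tag{6}$$

Apply Lemma 8 to $x=LY$ with $\rho_0=V/k$ and $\rho_1=ke^{2B}V$. If $\|x\|_\sigma^2>\rho_1$, output $0$. By (6), this event has probability at most $e^{-2B}/k$. The loss on it is $|\theta|^2\le e^{2B}\lambda\le e^{2B}V$, because $\lambda a_j^2\ge t_j\ge e^{-2B}$.

Otherwise the quantizer is unbiased, so its variance adds to $|x-\theta|^2$. The risk is therefore at most $(1+3/k)V$. Replace $k$ by $3k$ and use §2.4. ∎

**Proof of Theorem 4.** For the lower bound, project onto the axes longer than $r$ and compare volumes.

For the upper bound, put $k=1+M(r/2)$ and $\rho=r^2/(1+2/k)$. Then $\sqrt\rho>r/2$ and $I(\sqrt\rho)\le I(r)+1$. Take $q_j=\min(1,\rho a_j^2)$ and $x_j=p_j\theta_j$. If all $q_j=1$, one ball suffices. Otherwise $b(\sigma)=I(\sqrt\rho)$, and (5) gives
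$$|x-\theta|^2+\|x\|_\sigma^2=\sum_j q_j\theta_j^2\le\rho .$$
Lemma 8 with $\rho_0=\rho/k$ and $\rho_1=\rho$ gives $E|Z-\theta|^2\le r^2$. So some codeword is within $r$ of $\theta$. ∎

## 4. Lower bounds

We condition the Gaussian prior on a thin shell inside $\Theta$ and account for the cost through relative entropy.

### 4.1 The prior

Inactive coordinates with $s_j>0$ have $\lambda a_j^2=t_j=1$ and $u(s_j,b_j)=s_j$. We can move mass among them, keeping $v_j\le\eta$, without changing $V$, (1) or (2). We may thus assume that all but at most one of them have $v_j=\eta$.

Discard that one, which contributes at most $\tau$ to $V$ by (3). Let $J$ be the rest of the support of $s$, so that $q_jv_j=\eta$ on $J$. In the Sobolev case we take $J=\{1,\dots,n\}$. All vectors and sums in this section are indexed by $J$.

Let $\gamma=\mathsf N(0,\operatorname{diag}s)$ and
$$S=\Big\{\theta:\ -\tau\le\sum t_j(\theta_j^2-s_j)\le0\Big\}.$$
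By (2), $S\subset\Theta$. Our prior is $P=\gamma(\cdot\mid S)$. By (3), $\sum(t_js_j)^2\le\tau V$, so Lemma 5 gives
$$H:=\mathrm{KL}(P\|\gamma)=-\log\gamma(S)\le\tfrac12\log(1+V/\tau)+C.\tag{7}$$

Expectations below are under $P$. Let $P^y$ be the posterior given $Y=y$, with mean $\delta=\delta(y)$ and covariance $\Sigma_y$. Let $\hat\gamma^y=\mathsf N(\delta(y),\Sigma_y)$. The posterior under $\gamma$ is $\gamma^y=\mathsf N(Gy,\varepsilon^2G)$, where $G=\operatorname{diag}g$.

The chain rule, together with the fact that $\log(d\hat\gamma^y/d\gamma^y)$ is quadratic, gives
$$H=K_0+K_1+K_2,\tag{8}$$
where
$$K_0=\mathrm{KL}(P_Y\|\gamma_Y),\qquad K_1=E\,\mathrm{KL}(\hat\gamma^Y\|\gamma^Y),\qquad K_2=E\,\mathrm{KL}(P^Y\|\hat\gamma^Y).$$
Here $P_Y$ and $\gamma_Y$ are the marginal laws of $Y$.

Put $e_j=E\theta_j^2-s_j$ and $\Delta_j=E(\delta_j-g_jY_j)^2$. The definition of $S$ and the formula for Gaussian relative entropy give
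$$\sum t_je_j\ge-\tau,\qquad \sum\Delta_j\le2\varepsilon^2K_1 .\tag{9}$$
Directly, $E(\theta_j-g_jY_j)^2=g_j\varepsilon^2+(1-g_j)^2e_j$. By orthogonality,
$$E(\theta_j-\delta_j)^2=g_j\varepsilon^2+(1-g_j)^2e_j-\Delta_j,\qquad E\delta_j^2=v_j+g_j(2-g_j)e_j+\Delta_j .\tag{10}$$

**Lemma 9.** Let $\gamma_*=\mathsf N(0,\operatorname{diag}v)$, and let $K_*$ be the relative entropy of the law of $\delta(Y)$ with respect to $\gamma_*$. Then
$$K_*=K_0+2K_1+\tfrac12\sum\Delta_j/v_j .$$

*Proof.* We change variables as in Atalik, Köse and Gastpar [11]. Differentiating under the integral gives $\nabla\delta(y)=\Sigma_y/\varepsilon^2$. This matrix is positive definite, so $\delta$ is injective. With $A=E\log\det(\varepsilon^{-2}G^{-1}\Sigma_Y)$, the change of variables and (10) give
$$K_*=K_0-A+\frac12\sum\Big(\frac{E\delta_j^2}{v_j}-\frac{EY_j^2}{s_j+\varepsilon^2}\Big)=K_0-A+\sum\frac{(1-g_j)e_j}{s_j}+\frac12\sum\frac{\Delta_j}{v_j}.$$
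The Gaussian formula gives
$$2K_1=\sum\Big(\frac{E(\theta_j-g_jY_j)^2}{g_j\varepsilon^2}-1\Big)-A=\sum\frac{(1-g_j)e_j}{s_j}-A .$$
In particular $A$ is finite. Comparing the two displays proves the lemma. ∎

### 4.2 Proof of Theorem 1(a)

For $B=\infty$, (9) and (10) give
$$R(\infty)\ge E|\theta-\delta|^2\ge V-\tau-2\varepsilon^2K_1,\tag{11}$$
and (7) and (8) finish the proof.

Let $B<\infty$. Take any finite codebook $\mathcal C$, projected onto the coordinates in $J$. Define
$$\Lambda_z(x)=\frac{\sum q_jx_j^2-|x-z|^2}{2\eta},\qquad\Lambda=\max_{z\in\mathcal C}\Lambda_z .$$
This is a form of the tilted information used in rate–distortion converses [12].

The Bayes risk of an estimator with values in $\mathcal C$ is at least $E|\theta-\delta|^2+E\min_z|\delta-z|^2$. By (9) and (10), this is at least
$$V-2\tau-\sum p_j\Delta_j-2\eta\,E\Lambda(\delta).\tag{12}$$
Since $q_jv_j=\eta$ and $\prod q_j=e^{-2B}$,
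$$e^{B+\Lambda_z}\,d\gamma_*=d\,\mathsf N(z,\eta I).\tag{13}$$

If $|\mathcal C|\le e^B$, then $\int e^\Lambda d\gamma_*\le1$. The Donsker–Varadhan inequality gives $E\Lambda(\delta)\le K_*$. By Lemma 9, (8) and (9), the expression (12) is at least
$$V-2\tau-\sum\Delta_j-2\eta(K_0+2K_1)\ge V-2\tau-2\tau H .$$
Now apply (7). ∎

### 4.3 The sharp lower bound

**Proposition 10.** Let $\Theta$ be a Sobolev ellipsoid and $\varepsilon=1$. Then $R(\infty)\ge V(\infty)-C$. If $B\asymp N$, every estimator with $O(\sqrt n\,e^B)$ values has maximal risk at least $V(B)-C$.

*Proof.* In both cases $\tau\asymp1$ and $H\le\frac12\log n+C$. We first show that $K_2$ accounts for all but $O(1)$ of $H$.

Suppose $\mathrm{KL}(\hat\gamma^y\|\gamma^y)\le c_1n$, with $c_1$ a small constant. This divergence is at least $\frac12\sum(\mu_i-1-\log\mu_i)$, where the $\mu_i$ are the eigenvalues of $\tilde\Sigma=G^{-1/2}\Sigma_yG^{-1/2}$. So at most $n/6$ of the $\mu_i$ are below $1/2$.

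Let $T=\operatorname{diag}t$. By Lemma 7(i), at least $n/3$ entries of $TG$ are at least $c$. By the min–max principle, $(TG)^{1/2}\tilde\Sigma(TG)^{1/2}$ has at least $n/6$ eigenvalues that are at least $c/2$. Its eigenvalues are those of the quadratic part of $\sum t_j\theta_j^2$ under $\hat\gamma^y$. Lemma 6 therefore gives $\hat\gamma^y(S)\le C/\sqrt n$. Since $P^y$ is supported on $S$,
$$\mathrm{KL}(P^y\|\hat\gamma^y)\ge-\log\hat\gamma^y(S)\ge\tfrac12\log n-C .$$

By Markov's inequality, the supposition fails with probability at most $K_1/(c_1n)\le C(\log n)/n$. Thus $K_2\ge\frac12\log n-C$, and (8) gives $K_0+K_1\le C$. For $B=\infty$, (11) completes the proof.

Let $B\asymp N$. Since $v_j\ge\eta\ge c$, (9) and Lemma 9 give $\sum\Delta_j\le C$ and $K_*\le C$. The polynomial $\Lambda_z(z+\sqrt\eta\,\zeta)$ has quadratic part $-\frac12\sum p_j\zeta_j^2$. By Lemma 6 its density is at most $C/\sqrt n$. By (13),
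$$\gamma_*(\Lambda_z>w)\le Ce^{-B-w}/\sqrt n .$$
A union bound gives $\gamma_*(\Lambda>w)\le Ce^{-w}$, so $\int e^{\Lambda/2}d\gamma_*\le C$. Donsker–Varadhan now gives $E\Lambda(\delta)\le2K_*+C\le C$. Insert this in (12). ∎

## 5. The sharp upper bound

**Proposition 11.** Let $\Theta$ be a Sobolev ellipsoid, $\varepsilon=1$ and $B\asymp N$. Then
$$R\big(B+\tfrac12\log n+3\log\log n+C\big)\le V(B)+C .$$

The proof has four steps. Steps 1 and 2 handle data with atypical energy, where a James–Stein correction or a reallocation of bits pays for the overhead of Lemma 8. Step 3 builds a cheaper unbiased channel for typical data. Step 4 realizes that channel with one fixed codebook.

The code uses only the active coordinates. We regard $Y$ and $\xi$ as vectors in $\mathbb R^n$, and keep $\sigma$ and $L$ from (6).

### Step 1: a James–Stein correction

Split the active set into $I_1=\{j\le n/2\}$ and $I_2=\{n/2<j\le n\}$. Put
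$$\kappa_i=\sum_{I_i}p_j,\qquad\kappa=\kappa_1+\kappa_2,\qquad T_i=\frac1{\kappa_i}\sum_{I_i}\frac{p_jY_j^2}{1+s_j}-1,\qquad h=\frac{\log n}{\sqrt n}.$$
By Lemma 7, $\kappa_1\asymp\kappa_2\asymp\operatorname{tr}L\asymp n$.

Let $\psi(t)=c_0\operatorname{sgn}(t)\min\{h,(|t|-h)_+\}$, and write $\psi$ for $\psi(T_2)$. Define $x=x(Y)$ by
$$x_j=p_j\big(g_j+\psi\,1_{j\in I_2}\big)Y_j .$$
By (5) and Stein's identity [13], replacing $LY$ by $x$ in (6) changes the expectation by
$$E\Big[-2\kappa_2T_2\psi+\psi^2\sum_{I_2}p_jY_j^2+\frac{4\psi'(T_2)}{\kappa_2}\sum_{I_2}\frac{p_j^2Y_j^2}{1+s_j}\Big].$$

The last term is at most $4c_0(1+2h)$. Since $s_j\le C$ on $I_2$, the middle term is at most $C\kappa_2\psi^2(1+T_2)$. Also $|\psi|(1+T_2)\le2c_0|T_2|$. Choosing $c_0$ small gives
$$E\big[|x-\theta|^2+\|x\|_\sigma^2+\kappa_2|T_2\psi|\big]\le V+C\qquad(\theta\in\Theta).\tag{14}$$

Inactive coordinates add the same amount to every loss, so from now on $\theta$ denotes the projection onto $\mathbb R^n$.

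Put $A_i=\sum_{I_i}x_j^2/\sigma_j$. Since $(p_jg_j)^2/\sigma_j=\eta p_j/(1+s_j)$ and $g_j\ge c$,
$$A_1=\eta\kappa_1(1+T_1),\qquad A_2=\eta\kappa_2(1+T_2)(1+O(h)).\tag{15}$$

Let $\mathcal G=\{y:\|x(y)\|_\sigma^2+|x(y)-y|^2\le C_0n\}$. For $\theta\in\Theta$, (5) gives
$$\|L\theta\|_\sigma^2+|L\theta-\theta|^2=\sum_{j\le n}t_j\theta_j^2\le Cn .$$
Moreover $\sum_{I_2}\theta_j^2\le Cn$ and $\|L\xi\|_\sigma^2\le\eta|\xi|^2$. So for $C_0$ large, $|\xi|^2\le2n$ implies $Y\in\mathcal G$.

When $Y\notin\mathcal G$, output $0$. This costs $o(1)$, since the event has probability at most $e^{-cn}$ and $|\theta|^2\le n^C$.

### Step 2: atypical data

Call $y\in\mathcal G$ *typical* if $|T_2|\le2h$ and $|T_1|\le C_*h$, where $C_*$ is chosen below.

For $\iota\in\{0,1,-1\}$, define $\sigma^\iota_j=\sigma_j(1+\beta_i)$ on $I_i$, where
$$\beta_1=\frac{\iota nh}{\kappa_1}-\frac{C_1\log n}{n},\qquad \beta_2=-\frac{\iota nh}{\kappa_2}-\frac{C_1\log n}{n}.$$
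By concavity of the logarithm,
$$b(\sigma^\iota)\le B+\tfrac12(\kappa_1\beta_1+\kappa_2\beta_2)=B-\frac{C_1\kappa\log n}{2n}.$$
Apply Lemma 8 with $k=n$, $\rho_0=1$ and $\rho_1=2C_0n$. For $C_1$ large we obtain three codebooks, each of size at most $e^B$. On $\mathcal G$, they quantize $x$ without bias and with variance at most $\|x\|_{\sigma^\iota}^2+C$.

If $|T_2|>2h$, use $\iota=0$. Then $\|x\|_{\sigma^0}^2-\|x\|_\sigma^2=O(\log n)$, whereas $\kappa_2|T_2\psi|\ge c\log^2n$.

If $|T_2|\le2h$ and $|T_1|>C_*h$, use $\iota=\operatorname{sgn}T_1$. By (15) and the inequality $(1+\beta)^{-1}\le1-\beta+2\beta^2$ for $|\beta|\le\frac12$,
$$\|x\|_{\sigma^\iota}^2-\|x\|_\sigma^2\le-\eta nh|T_1|+Cnh^2\le0$$
once $C_*$ is large.

Thus, for atypical $y\in\mathcal G$, the conditional expected loss is at most the integrand in (14) plus $C$.

### Step 3: an unbiased channel for typical data

Fix a typical $y$. Put $\nu=\|x\|_\sigma^2/\kappa$, so that $\nu=\eta(1+O(h))$ by (15). Let
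$$D=\operatorname{diag}\big(\sqrt{\nu p_j}\big),\qquad Q_\nu=\mathsf N(0,\nu\operatorname{diag}\sigma).$$
Direct calculation gives
$$\log\frac{d\,\mathsf N(x,D^2)}{dQ_\nu}(x+D\zeta)=B-F(\zeta),\qquad F(\zeta)=\tfrac12\Big(\sum p_j\zeta_j^2-\kappa\Big)-\langle f,\zeta\rangle,\tag{16}$$
where $f_j=x_j\sqrt{p_j}/(\sigma_j\sqrt\nu)$ and $|f|^2\le\kappa$.

Let $\Omega$ be the set of points $\omega$ on the sphere of radius $\sqrt n$ with
$$\Big|\sum p_j\omega_j^2-\kappa\Big|+|\langle f,\omega\rangle|+|\langle D(x-y),\omega\rangle|\le C\sqrt n .$$
This set is symmetric. Each of the three terms has mean square $O(n)$ under the uniform measure, so $\Omega$ has measure at least $1/2$ for $C$ large.

For $\omega\in\Omega$ and $w\in[0,1]$, the quadratic equation $F(r\omega)=w$ has one positive root $r=r(\omega,w)$. It satisfies $r=1+O(n^{-1/2})$, and $0<\partial_rF(r\omega)\le Cn$ there.

Draw $(\omega,w)\in\Omega\times[0,1]$ with density proportional to $1/r(\omega,w)$. Put $\zeta=r\omega$, and let $P_y$ be the law of $Z=x+D\zeta$. By the symmetry of $\Omega$, $E\zeta=0$. Since $F(\zeta)=w$, it follows that $E\sum p_j\zeta_j^2\in[\kappa,\kappa+2]$. Hence
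$$\ell_\theta(y):=\int|z-\theta|^2dP_y(z)=|x-\theta|^2+\|x\|_\sigma^2+O(1).\tag{17}$$

On the support of $P_y$ we have $|z-x|^2=\nu\kappa+O(\sqrt n)$ and $\langle x-y,z-x\rangle=O(\sqrt n)$. With $\xi=y-\theta$, this gives
$$|z-\theta|^2-\ell_\theta(y)=2\langle\xi,z-x\rangle+O(\sqrt n).\tag{18}$$

The density of $(\omega,r)$, relative to uniform measure times Lebesgue measure, is at most $Cn$. For a standard Gaussian $\zeta$, the same density is at least $c\sqrt n$ when $r=1+O(n^{-1/2})$. Since $F\ge0$ on the support, (16) yields
$$P_y\le C\sqrt n\;\mathsf N(x,D^2),\qquad P_y\le C\sqrt n\,e^B\,Q_\nu .\tag{19}$$

To remove the dependence on $\nu$ we use Shtarkov's normalized maximum [14]. The derivative of the density of $Q_\nu$ with respect to $\log\nu$ has $L^1$ norm $\frac12E|\chi_n^2-n|\le\sqrt n$. So the supremum of these densities over $\nu=\eta(1+O(h))$ has integral at most $1+C\sqrt n\,h\le C\log n$. Normalize this supremum to a probability measure $\bar Q$. Then, for all typical $y$,
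$$P_y\le K\bar Q,\qquad K=C\sqrt n\,e^B\log n .$$

### Step 4: one codebook for all parameters

Draw $Z_1,\dots,Z_M$ independently from $\bar Q$, where $M=\lceil K\log^2n\rceil$. The encoder uses rejection sampling, as in channel simulation [15]. Given a typical $y$, it accepts each $Z_i$ independently with probability
$$\varphi(y,Z_i)=\frac1K\frac{dP_y}{d\bar Q}(Z_i).$$
It outputs the first accepted codeword, or $0$ if there is none. Call the output $\hat Z$. Since $\sigma_j\le Cn^{2m}$, all possible losses are at most some $\bar\ell=n^C$.

Fix $\theta$, and let $\mathcal E$ be the event that $Y$ is typical and $|\xi|^2\le2n$. A codeword unusually close to $\theta$ may have a large influence on the risk, but only in the favourable direction. To exploit this, call $z$ *ordinary for $y$* if
$$|z-\theta|^2\ge\ell_\theta(y)-\operatorname{tr}L .$$
We need two estimates.

**(A) On $\mathcal E$, $P_y(z\text{ is not ordinary})\le e^{-cn}$.**

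By (18), a point of the support that is not ordinary has $\langle\xi,z-x\rangle\le-\frac13\operatorname{tr}L$. Under $\mathsf N(x,D^2)$, this inner product is a centred Gaussian with variance $O(n)$. Now use (19).

**(B) For every fixed $z$,**
$$\pi(z):=E_\theta\big[1_{\mathcal E}\,\varphi(Y,z)\,1\{z\text{ is ordinary for }Y\}\big]\le e^{-cn}.$$

For typical $y$ we have $|x-Ly|\le Ch\sqrt n=C\log n$. If the integrand is nonzero, then $|z-L\theta|\le C\sqrt n$, and (18) gives
$$\langle\xi,z-L\theta\rangle-\langle\xi,L\xi\rangle\ge-\tfrac23\operatorname{tr}L .$$
For such a fixed $z$, the left side has mean $-\operatorname{tr}L$. Since $0\preceq L\preceq I$ and $\operatorname{tr}L\asymp n$, Gaussian and chi-square tail bounds prove (B).

Now consider a comparison rule, used only in the analysis. It uses the same acceptance coins, takes the first accepted *ordinary* codeword, and is charged $\bar\ell$ if there is none. Its loss is never smaller than that of $\hat Z$, because every ordinary codeword has larger loss than every non-ordinary one. Let $\Phi=\Phi(Z_1,\dots,Z_M)$ be its expected loss on $\mathcal E$, given the codebook.

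Average over the codebook, with $y$ fixed in $\mathcal E$. By (A), the comparison rule fails with probability at most $e^{-M/(2K)}$. Otherwise its output has law $P_y$ conditioned on being ordinary. Thus
$$E\Phi\le E_\theta[1_{\mathcal E}\,\ell_\theta(Y)]+o(1).$$

Deleting $Z_i$ from the list changes $\Phi$ by at most $\bar\ell\,\pi(Z_i)$, and $E\pi(Z_i)\le1/K$. By (B), the Doob martingale of $\Phi$ has increments bounded by $2\bar\ell e^{-cn}$. The sum of their conditional variances is at most $\bar\ell^{\,2}e^{-cn}M/K$. Using $e^t\le1+t+t^2$ for $|t|\le1$, we obtain
$$Ee^{n^2(\Phi-E\Phi)}\le2 .$$
So with probability at least $1-2e^{-n^2}$ over the codebook,
$$E_\theta\Big[1_{Y\text{ typical}}\big(|\hat Z-\theta|^2-\ell_\theta(Y)\big)\Big]\le2 .\tag{20}$$

For every codebook, the left side of (20) is $n^C$-Lipschitz in $\theta$. Indeed, the integrand is bounded by $n^C$ and is $n^C$-Lipschitz in $\theta$, and the total variation distance between $\mathsf N(\theta,I)$ and $\mathsf N(\theta',I)$ is at most $|\theta-\theta'|$.

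The projected ellipsoid has an $n^{-C}$-net with $e^{O(n\log n)}$ points. By a union bound, some codebook satisfies (20) for all $\theta$, with $3$ in place of $2$.

Fix this codebook and add those of Step 2. The total size is at most $M+3e^B\le C\sqrt n\,e^B\log^3n$. By (14), Step 2, (17) and (20), the maximal risk is at most $V+C$. Section 2.4 completes the proof of Proposition 11. ∎

## 6. Proof of Theorem 3

Rescale so that $\varepsilon=1$; then $a_j^2=j^{2m}/N^{2m+1}$.

Apply Proposition 10 at budget $B-\frac12\log N$. Apply Proposition 11 at budget $B-\frac12\log N-C\log\log N$. Together with (4) and $\eta\asymp1$, these give the first display of the theorem. The statement for $B=\infty$ follows from Proposition 10 and Pinsker's bound $R(\infty)\le V(\infty)$.

It remains to expand $V$. Define
$$\Psi(t,\alpha)=\inf_{b\ge0}\sup_{s\ge0}\{u(s,b)-ts+2\alpha b\},\qquad \mathcal L(\mu,\alpha)=\mu-2\alpha B+\sum_j\Psi(\mu a_j^2,\alpha).$$
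For all $\mu>0$ and $\alpha\ge0$,
$$\mathcal L(\lambda,\alpha)\le V(B)\le\mathcal L(\mu,\eta).\tag{21}$$
For the left inequality, take $b=b_j$ in the $j$th term; by (2), the supremum is attained at $s_j$. For the right inequality, take $s=s_j$; by (1), the infimum is attained at $b_j$.

If $t\ge1$, then $\Psi(t,\alpha)=0$. If $t<1$ and $q=e^{-2b}$, then $\sup_s\{u(s,b)-ts\}$ equals $(\sqrt{1-q}-\sqrt{t-q})^2$ for $q\le t$ and is infinite otherwise. Substituting $q=tw$ gives
$$\Psi(t,\alpha)=\alpha\log(1/t)+\Psi_0(t,\alpha)\qquad(0<t\le1).$$

The function $\Psi_0$ is nonincreasing in $t$ and takes values in $[0,1]$. So replacing its sum by an integral costs $O(1)$. Stirling's formula gives
$$\sum_{j\le x}\log(x/j)=x-\tfrac12\log x+O(1).$$
Therefore, uniformly for $l\asymp1$ and bounded $\alpha$,
$$\mathcal L(Nl,\alpha)=N\big[l+l^{-1/(2m)}\Gamma(\alpha)-2\alpha d'\big]+O(1),\qquad d'=\frac{B+\frac m2\log N}{N}.$$

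The minimum of the bracket over $l$ is the objective in the definition of $\mathsf V(d')$. The function $\Gamma$ is positive, continuous, concave and strictly increasing, and $\Gamma(\alpha)\le2m\alpha+1$. So that objective is strictly concave in $\alpha$ and tends to $-\infty$. Its maximizer is unique and locally bounded in $d'$. It follows that the convex function $\mathsf V$ is continuously differentiable, with $\mathsf V'(d)=-2\alpha(d)$.

Recall that $\lambda\asymp N$ and $\eta\asymp1$. In (21), take $\alpha=\alpha(d')$ on the left and the minimizing $l$ on the right. This gives
$$V(B)=N\,\mathsf V\Big(\frac{B+\frac m2\log N}{N}\Big)+O(1).$$
It also shows that $\eta\ge c$ maximizes the objective up to $O(1/N)$. Letting $N\to\infty$ with $d$ fixed gives $\alpha(d)>0$.

Combining this with the first display of the theorem,
$$R(B)=N\,\mathsf V\Big(d+\frac{(m-1)\log N}{2N}\Big)+O(\log\log N).$$
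A first-order expansion of $\mathsf V$ finishes the proof. ∎

## 7. Proof of Theorem 2

**(a)** The lower bound follows from Theorem 1(a) and $\tau\le CV/N_B$. For the upper bound, apply Theorem 1(b) at budget $\min(B,N^2)-C\log N_B$ with $k\asymp N_B$. Then use Lemma 7(ii).

**(b)** Put $A=\min(B,1/\varepsilon)$. First restrict $(m,a)$ to a compact rectangle in $(0,\infty)^2$, on which $\log N_B\asymp\log A$ uniformly. Constants may now depend on the rectangle.

Take a grid of mesh $\log^{-2}A$ in the rectangle, with $K=O(\log^4A)$ points. For grid point $i$, construct $L_i$ and $\sigma^i$ as in (6), at budget $\min(B,N_i^2)-C\log A$. Put
$$x^i=L_iY,\qquad\ell_i=|x^i-\theta|^2+\|x^i\|_{\sigma^i}^2,\qquad r_i=E\ell_i .$$

*Some grid point is nearly optimal.* Take the grid point just below $(m,a)$ in both coordinates. Its ellipsoid contains $\Theta$. Its maximizing sequence $s$ at budget $B$ is supported on $j\le A^C$, where the weights of the two ellipsoids have ratio $1+o(1)$. So $(1-o(1))s$ is feasible for $\Theta$. Concavity of $u$, (6) and Lemma 7(ii) give, uniformly over $\Theta$,
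$$\min_ir_i\le(1+o(1))V(B).$$

*Selection.* Let $\hat\imath$ minimize the unbiased risk criterion
$$|x^i|^2+\|x^i\|_{\sigma^i}^2-2\langle x^i,Y\rangle+2\varepsilon^2\operatorname{tr}L_i .$$
Up to a term independent of $i$, this equals $\ell_i-w_i$, where
$$w_i=2\varepsilon\langle x^i-\theta,\xi\rangle-2\varepsilon^2\operatorname{tr}L_i .$$
Directly, $Ew_i=0$ and $Ew_i^2\le8\varepsilon^2r_i$. By (5) and the Gaussian Poincaré inequality, $\operatorname{Var}\ell_i\le4\varepsilon^2r_i$.

For $0<\rho<1/2$ we have $w_i\le\rho r_i+w_i^2/(\rho r_i)$ and $r_i\le2\ell_i+(\ell_i-r_i)^2/r_i$. Apply these at $\hat\imath$ and bound the error terms by their sums over $i$. This gives
$$(1-2\rho)\,E\ell_{\hat\imath}\le\min_ir_i+12K\varepsilon^2/\rho .$$
Take $\rho=1/\log A$. Since $\varepsilon^2\le CV(B)A^{-c}$, we get $E\ell_{\hat\imath}\le(1+o(1))V(B)$.

*Quantization.* Apply Lemma 8 to $x^{\hat\imath}$ with $k=\lceil A\rceil$, $\rho_1=A$ and $\rho_0=A^{-C}=o(V(B))$. Output $0$ if $\|x^{\hat\imath}\|^2_{\sigma^{\hat\imath}}>A$. This event contributes at most $|\theta|^2E\ell_{\hat\imath}/A=o(V(B))$ to the risk.

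The union of the $K$ codebooks has at most $e^B$ points if the constant in the budget reduction is large. By §2.4 and part (a), we obtain a deterministic estimator with maximal risk $(1+o(1))R(B)$, uniformly over the rectangle.

Finally, choose an increasing sequence $A_l\to\infty$ such that, for $A\ge A_l$, the estimator for the rectangle $[1/l,l]^2$ has risk ratio at most $1+1/l$ throughout that rectangle. Use the largest $l$ with $A_l\le A$. ∎
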